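\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\A}{\mathscr A}
\newcommand{\EE}{\mathscr E}
\newcommand{\RR}{\mathscr R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Optimal Conditions for Gradient Estimates under Modified Curvatures on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

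\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang characterized lower bounds of a modified curvature, built from a bounded weight $\phi$, by gradient estimates for the Neumann semigroup. We prove these estimates whenever the metric $\phi^{-2}g$ is complete and the curvature bound satisfies an Osgood condition, and we obtain non-explosion as a consequence. Counterexamples show that both thresholds are optimal. On a complete manifold, neither condition is needed for compactly supported functions if the drift is a bounded perturbation of a gradient. We also find the curvature condition which is equivalent to the weighted $L^q$-gradient estimate and to $L^p$-Wasserstein contraction in the conformal distance.
\end{abstract}

\section{Introduction}

Lower bounds on the Bakry-Emery curvature \cite{BE} control the gradient of a diffusion semigroup. For a reflecting diffusion the second fundamental form enters as well, through the boundary local time \cite{Hsu}. Wang \cite{W14} merged the two into modified curvature tensors. Under boundedness and growth assumptions, he characterized their lower bounds by gradient estimates in which no local time occurs. In this paper we determine how much of these assumptions is needed.

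Let $(M,g)$ be a connected Riemannian manifold of dimension $d\ge2$ with smooth, possibly empty, boundary. Completeness is assumed only where stated. Write $\la\cdot,\cdot\ra=g$, and let $N$ be the inward unit normal. For a $C^1$-vector field $Z$ put $L=\Delta+Z$ and
$$\Ric_Z(X,X')=\Ric(X,X')-\la\nn_XZ,X'\ra,\qquad \II(X,X')=-\la\nn_XN,X'\ra,$$
the latter on $T\pp M$. For a $2$-tensor $\mathbf T$ and a function $h$, $\mathbf T\ge h$ stands for $\mathbf T(X,X)\ge h|X|^2$. The reflecting $L$-diffusion solves
$$\dd X_t=\sqrt2\,U_t\circ\dd B_t+Z(X_t)\dd t+N(X_t)\dd l_t$$
up to its life time $\zeta$. Here $B_t$ is a Brownian motion on $\R^d$, $U_t$ is the horizontal lift and $l_t$ is the local time on $\pp M$. Expectations of functionals of a path on $[0,t]$ are always restricted to the event that the path has not exploded by time $t$. Let $P_tf(x)=\E^xf(X_t)$. For $\kappa\in C(M)$, $\sigma\in C(\pp M)$ and $h\ge0$, let
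$$S_t^{\kappa,\sigma}h(x)=\E^x\Big\{h(X_t)\,\e^{-\int_0^t\kappa(X_s)\dd s-\int_0^t\sigma(X_s)\dd l_s}\Big\}\in[0,\infty].$$

Throughout, $\phi\in C^2(M)$ is strictly positive. The modified curvatures of \cite{W14} are
$$\Ric_Z^{\phi,p}=\Ric_Z-\tfrac1p(\phi^pL\phi^{-p})g=\Ric_Z+\big(L\log\phi-p|\nn\log\phi|^2\big)g.$$
Let $X_t^\phi$ be the reflecting diffusion generated by $L^\phi=L-2\nn\log\phi$. Let $\rho$ and $\rho_\phi$ be the distances of $g$ and $\phi^{-2}g$, fix $o\in M$, and put $\rho_o=\rho(o,\cdot)$.

The main theorem of \cite{W14} characterizes $\Ric_Z^{\phi,1}\ge K$ by the estimates (2) and (3) below. It assumes that $M$ is complete, $X_t$ is non-explosive, $K$ is bounded, and $\phi$ belongs to\footnote{The arXiv version of \cite{W14} also lists $N\phi=0$, which would force $\pp M$ to be convex. We quote the class as it is used in \cite{CTT}.}
$$\mathscr D=\{\phi\in C_b^2(M):\ \inf\phi=1,\ \II\ge-N\log\phi\}.$$
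It also needs a growth assumption on $Z$, which Cheng, Thalmaier and Thompson \cite{CTT} removed while keeping $\phi\in\mathscr D$, a constant lower curvature bound and non-explosion. Both papers first show that $|\nn P_\cdot f|$ is bounded on $[0,t]\times M$, and then apply a derivative formula (see \cite[Theorem 3.2.1]{Wb}) which requires this bound. Recently Cheng and Lin \cite{CL} allowed unbounded curvature in estimates of a different type, which bound $|\nn P_tf|$ by a multiple of $\|f\|_\infty$ under moment conditions. For symmetric semigroups on non-smooth spaces see Sturm \cite{St}.

We will use only the following assumption on $\phi$ and $K\in C(M)$.

\paragraph{(H)} \emph{The metric $\phi^{-2}g$ is complete, and $K\ge-k(\rho_\phi(o,\cdot))$ for a non-decreasing function $k:[0,\infty)\to[1,\infty)$ with $\int_1^\infty\frac{\dd r}{r\,k(r)}=\infty$.}

\begin{thm}\label{T1}
Assume {\bf (H)} and consider the following statements.
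\begin{enumerate}
\item[$(1)$] $\Ric_Z^{\phi,1}\ge K$ and $\II\ge-N\log\phi$.
\item[$(2)$] For all bounded $f\in C^1(M)$, $t>0$ and $x\in M$,
$$|\nn P_tf(x)|\le\frac1{\phi(x)}\E^x\Big\{(\phi|\nn f|)(X_t)\,\e^{-\sqrt2\int_0^t\la U_s^{-1}\nn\log\phi(X_s),\dd B_s\ra-\int_0^t(K+|\nn\log\phi|^2)(X_s)\dd s}\Big\}.$$
\item[$(3)$] For all bounded $f\in C^1(M)$, $t>0$ and $x\in M$,
$$|\nn P_tf(x)|\le\frac1{\phi(x)}\E^x\Big\{(\phi|\nn f|)(X_t^\phi)\,\e^{-\int_0^tK(X_s^\phi)\dd s}\Big\}.$$
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. All three are equivalent if $K$ is bounded below, or more generally if for each $f\in C_0^\infty(M)$ the right side of $(3)$ is locally bounded on $[0,t_0]\times M$ for some $t_0>0$.

Moreover, $(1)$ implies that $X_t$ is non-explosive and that, for all bounded $f\in C^1(M)$ and all continuous $\kappa,\sigma$ with $\Ric_Z\ge\kappa$ and $\II\ge\sigma$,
\begin{equation}\label{FK}
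|\nn P_tf|\le S_t^{\kappa,\sigma}|\nn f|,\qquad t>0.
\end{equation}
\end{thm}

If $M$ is complete, $\phi$ is bounded above and $K$ is bounded below, then {\bf (H)} holds with a constant $k$. So Theorem \ref{T1} contains \cite[Theorem 1.1]{W14} and \cite[Theorem 2.2]{CTT}. More generally, $\phi^{-2}g$ is complete if $g$ is and $\phi\le\Psi(\rho_o)$ with $\Psi$ non-decreasing and $\int_0^\infty\dd r/\Psi(r)=\infty$. No bound is imposed on $Z$, on $1/\phi$, on the derivatives of $\phi$, or on $\nn P_tf$. Some finiteness is unavoidable for the converse, since (3) says nothing when its right side is infinite.

Since $\phi$ only serves to rewrite \eqref{FK}, one would like to have these estimates on every complete manifold, with no assumption at all. This is true for reversible diffusions and their bounded perturbations.

\begin{thm}\label{T2}
Let $M$ be complete and let $Z-\nn V$ be bounded for some $V\in C^2(M)$. Then \eqref{FK} holds for all $f\in C_0^1(M)$ and all continuous $\kappa,\sigma$ with $\Ric_Z\ge\kappa$, $\II\ge\sigma$. The implications between $(1)$, $(2)$ and $(3)$ stated in Theorem \ref{T1} hold without {\bf (H)} when $f$ ranges over $C_0^1(M)$.
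\end{thm}

For general drifts it is false, even without explosion, and the two thresholds in {\bf (H)} are exact.

\begin{thm}\label{T3}
Let $\Psi,k:[0,\infty)\to[1,\infty)$ be non-decreasing with $\int_0^\infty\frac{\dd r}{\Psi(r)}<\infty$ and $\int_1^\infty\frac{\dd r}{rk(r)}<\infty$. For each of the following statements there exist a complete surface with totally geodesic boundary, a smooth $Z$ with $X_t$ non-explosive, and $f\in C_0^\infty(M)$ for which it holds.
\begin{enumerate}
\item[$(a)$] There is a smooth $\phi$ with $1\le\phi\le\Psi(\rho_o)$ and $|\nn\log\phi|\le1$ such that Theorem \ref{T1}$(1)$ holds with $K=-1$, but $\phi|\nn P_tf|$ is unbounded for every $t>0$.
\item[$(b)$] $\Ric_Z=Kg$ with $K\ge-k(\rho_o)$, so that Theorem \ref{T1}$(1)$ holds with $\phi\equiv1$, but the inequality $|\nn P_tf|\le S_t^{K,0}|\nn f|$ fails for every $t>0$.
\end{enumerate}
In both cases $(2)$ and $(3)$ of Theorem \ref{T1} fail.
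\end{thm}

Next we turn to $L^q$-estimates. For $\phi\in\mathscr D$, a constant lower bound on $\Ric_Z^{\phi,p}$ implies the estimate in Theorem \ref{T4}(2) below; see \cite{W14} for $p=2$ and \cite{CTT} for $p>1$. The condition which is also necessary involves the larger tensor
$$\RR_Z^{\phi,p}:=\Ric_Z+(L\log\phi)g-p\,\dd\log\phi\otimes\dd\log\phi .$$
It exceeds $\Ric_Z^{\phi,p}$ by $p|\nn\log\phi|^2$ in all directions orthogonal to $\nn\phi$. Let $W_p^{\rho_\phi}$ be the $L^p$-Wasserstein distance induced by $\rho_\phi$.

\begin{thm}\label{T4}
Let $\phi^{-2}g$ be complete, $K\in\R$, $p\in[1,\infty)$ and $q=\frac p{p-1}$. The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $\RR_Z^{\phi,p}\ge K$ and $\II\ge-N\log\phi$.
\item[$(2)$] For all $t>0$ and $f\in C^1(M)$ with $f$ and $\phi|\nn f|$ bounded,
$$\phi|\nn P_tf|\le\e^{-Kt}\big\{P_t(\phi|\nn f|)^q\big\}^{1/q}.$$
For $q=\infty$ the right side means $\e^{-Kt}\sup_M\phi|\nn f|$.
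\item[$(3)$] $X_t$ is non-explosive, and $W_p^{\rho_\phi}(\mu P_t,\nu P_t)\le\e^{-Kt}W_p^{\rho_\phi}(\mu,\nu)$ for all $t>0$ and all probability measures $\mu,\nu$ on $M$.
\end{enumerate}
\end{thm}

As a consequence, the inequalities of \cite[Corollary 1.2]{W14} hold under the weaker curvature condition.

\begin{cor}\label{C5}
Let $M$ be complete, let $\phi\ge1$ be bounded with $\II\ge-N\log\phi$, and let $\RR_Z^{\phi,2}\ge K$ for a constant $K$. Then for $t>0$ and $f\in C_b^1(M)$,
$$\frac{\e^{2Kt}-1}{K\|\phi\|_\infty^2}|\nn P_tf|^2\le P_tf^2-(P_tf)^2\le\frac{\|\phi\|_\infty^2(1-\e^{-2Kt})}KP_t|\nn f|^2,$$
and for measurable $f\ge1$ and $x,y\in M$,
$$P_t\log f(y)\le\log P_tf(x)+\frac{\|\phi\|_\infty^2K\rho(x,y)^2}{2(\e^{2Kt}-1)}.$$
For $K=0$ the constants are understood as limits.
\end{cor}

\paragraph{Remark.} (a) Theorems \ref{T1} and \ref{T4} rest on a maximum principle for a functional of curves. It is related to the two-point maximum principles surveyed in \cite{An}, and to the diffusions of curves in \cite{Li,ACT}. The conformal change which makes $\pp M$ convex is due to Wang \cite{W07}.

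(b) For $Z=\nn V$ and $\pp M=\emptyset$, Theorem \ref{T2} is essentially contained in Driver and Thalmaier \cite[Appendix B]{DT}. Our proof combines their exhaustion idea with semigroup domination as in Shigekawa \cite{Sh}. We do not know whether it suffices to assume $|Z-\nn V|\le\Psi(\rho_o)$ with $\int_0^\infty\dd r/\Psi(r)=\infty$. Faster growth is excluded, since $|Z|=\phi$ in our example for Theorem \ref{T3}(a).

(c) The examples are modelled on the planar equation with drift $z^3$ and additive noise. Its solutions do not explode \cite{HM}, although its stochastic flow does \cite{LS}.

(d) The tensor $\RR_Z^{\phi,1}$ occurs as an intermediate expression in the coupling computation of \cite{CTT}, where it is then bounded below by $\Ric_Z^{\phi,1}$. On manifolds without boundary, couplings which rotate the noise were used for infinitesimal $W_1$-contraction by Veysseire \cite{Ve}, and for sufficient conditions for $W_2$-contraction by Wu \cite{Wu}.

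\medskip
Section 2 proves Theorem \ref{T1}, Section 3 proves Theorems \ref{T2} and \ref{T3}, and Section 4 proves Theorem \ref{T4} and its corollary.

\section{Proof of Theorem \ref{T1}}

Open subsets of $M$ may meet $\pp M$. We write $\int_\gamma h$ for the integral of $h$ along a curve $\gamma$ with respect to $g$-arc length. Let $D$ be open and relatively compact, with exit time $\tau_D$. We use the following standard local facts, which apply to $X_t^\phi$ as well; see \cite{LSU} and \cite[\S3.1]{Wb}.

\begin{enumerate}
\item[(F1)] For smooth $\kappa,\sigma$ and $h\in C(M)$, the function
$$w_t(x)=\E^x\Big\{1_{\{t<\tau_D\}}h(X_t)\e^{-\int_0^t\kappa(X_s)\dd s-\int_0^t\sigma(X_s)\dd l_s}\Big\}$$
lies in $C([0,\infty)\times D)\cap C^{1,2}((0,\infty)\times D)$ and solves $\pp_tw=(L-\kappa)w$, $Nw=\sigma w$. If $D$ is connected, its kernel has a continuous strictly positive density. For bounded continuous $f$, $P_tf$ has the same regularity on $M$, and $\pp_tP_tf=LP_tf$, $NP_tf=0$.
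\item[(F2)] $\sup_{x\in D}\E^x\e^{\lambda l_{t\wedge\tau_D}}<\infty$ for all $\lambda,t>0$. As $t\to0$, $\PP^x(\tau_D\le t)=O(t^2)$ locally uniformly in $x\in D$.
\item[(F3)] If $f$ is bounded and is smooth near $x\notin\pp M$, then $\nn P_tf(x)=\nn f(x)+t\nn Lf(x)+o(t)$.
\end{enumerate}

\subsection{A comparison principle}

Fix a continuous vector field $Y$. We will take $Y=0$ for Theorem \ref{T1} and $Y=\nn\log\phi$ for Theorem \ref{T4}. For a unit vector $X$ let $Y^\perp=Y-\la Y,X\ra X$ and
$$\A_Xw=Lw+2\la Y^\perp,\nn w\ra+\big(|Y^\perp|^2-\Ric_Z(X,X)\big)w.$$
We call a non-negative $w\in C([0,\infty)\times D)\cap C^{1,2}((0,\infty)\times D)$ a \emph{supersolution} on $D$ if, for $t>0$, $\pp_tw\ge\A_Xw$ for all unit $X\in TD$, and $Nw\le\II(X,X)w$ for all unit $X$ tangent to $D\cap\pp M$.

\begin{prp}\label{P1}
Let $\phi^{-2}g$ be complete and $\II\ge-N\log\phi$. Assume that
$$\A_X\phi^{-1}\le k(\rho_\phi(o,\cdot))\,\phi^{-1}$$
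for all unit vectors $X$, with $k$ as in {\bf (H)}. Then $X_t$ is non-explosive.

Moreover, let $f\in C^1(M)$ be bounded, let $D_n\uparrow M$ be relatively compact open sets, and let $w^n$ be a supersolution on $D_n$ with $w_0^n\ge|\nn f|$. Then for every $T>0$ and every Lipschitz curve $\gamma$ from $y$ to $x$,
\begin{equation}\label{curve}
P_Tf(x)-P_Tf(y)\le\liminf_{n\to\infty}\int_\gamma w_T^n.
\end{equation}
\end{prp}

\begin{proof}
(a) \emph{A functional of two curves.} Moving $o$ only replaces $k(r)$ by $k(r+c)$, so we may assume $o\notin\pp M$. Put $\varrho=\rho_\phi(o,\cdot)$ and $u_t=P_tf$. Take $r_0\in(0,1]$ such that $B=\{\varrho\le r_0\}$ does not meet $\pp M$. Take $0\le\beta\in C^\infty(M)$ with $\beta(o)=0$ and $\beta>2r_0$ on $\{\varrho=r_0\}$. Let
$$G(s)=\int_1^s\frac{\dd r}{rk(r)}\quad(s\ge1),\qquad C=3+\sup_B|L\beta|.$$
Fix $\delta>0$ and choose $R>1$ with $\delta G(R)>2\|f\|_\infty$. By completeness $\{\varrho\le R\}$ is compact. Take any $n$ such that $D_n$ contains this set, and write $w=w^n$.

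Choose a smooth $m>0$ with $N\log m<\II$ on $\overline{D_n}\cap\pp M$, and put $v=\phi^{-1}+\vv m$. For small $\vv>0$ we have, on $D_n$,
\begin{equation}\label{v}
\phi^{-1}\le v\le2\phi^{-1},\qquad\A_Xv\le2k(\varrho)v,\qquad N\log v<\II.
\end{equation}
Consider pairs of Lipschitz curves in $D_n$, where $\alpha$ runs from a point $z\in B$ to a point $y$, and $\gamma$ runs from $y$ to a point $x$. Define
$$s=1+\beta(z)+\int_\alpha v+\int_\gamma v,\qquad \Phi(t,\alpha,\gamma)=u_t(x)-u_t(y)-\int_\gamma w_t-\delta G(s)-C\delta t.$$
Note that $\varrho\le s$ along both curves. We claim that $\Phi\le0$ for $t\in[0,T]$.

Suppose not. Where $\Phi>0$ we have $s<R$, so the curves lie in $\{\varrho\le R\}$ and have bounded length. By the Arzel\`a-Ascoli theorem and the lower semicontinuity of weighted lengths, $\Phi$ attains a positive maximum at some $(t,\alpha,\gamma)$. There $x\ne y$, and $t>0$ because $w_0\ge|\nn f|$. Also $\varrho(z)<r_0$, since otherwise prefixing to $\alpha$ a $\rho_\phi$-minimal curve from $o$ to $z$ would decrease $s$.

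Let $s_0$ be the value of $s$ at the maximum, and put $\lambda=\delta/(s_0k(s_0))\in(0,\delta]$. By concavity, $\delta G(s)\le\delta G(s_0)+\lambda(s-s_0)$. Hence the same triple maximizes
$$\tilde\Phi=u_t(x)-u_t(y)-\int_\gamma W_\gamma-\int_\alpha W_\alpha-\lambda\beta(z)-C\delta t,\qquad W_\gamma=w_t+\lambda v,\quad W_\alpha=\lambda v.$$

(b) \emph{The maximizing curves avoid $\pp M$.} Each of the two curves minimizes length in $D_n$ between its endpoints for the $C^2$-metric $W^2g$, where $W=W_\alpha$ or $W_\gamma$. By \eqref{v}, $N\log W<\II$.

Near a boundary point, extend $g$ and $W$ across $\pp M$, and let $\rho_\pp$ be the signed $g$-distance to $\pp M$, positive inside $M$. On $T\pp M$ the Hessian of $\rho_\pp$ for $W^2g$ equals $(N\log W)g-\II$, which is negative definite. So for large $A$ the function $h=\rho_\pp-A\rho_\pp^2$ is strictly concave for $W^2g$ near that point. Short minimizing geodesics of the extension which join points of $M$ therefore stay in $M=\{h\ge0\}$. It follows that our curves are locally minimizing in the extension, so they are $C^2$-geodesics. Since $h\ge0$ is strictly concave along them, they can meet $\pp M$ only at their endpoints, and only transversally.

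Let $\mathbf t_\alpha,\mathbf t_\gamma$ be the $g$-unit tangents. Suppose $x\in\pp M$. Then $\la\mathbf t_\gamma,N\ra<0$ at $x$. Moving $x$ in the direction $N$ changes $\tilde\Phi$ at the rate
$$Nu_t(x)-W_\gamma\la\mathbf t_\gamma,N\ra>0,$$
which is impossible. Suppose $y\in\pp M$. Then $\alpha$ is non-constant, as $z\notin\pp M$. Moving $y$ in the direction $N$ changes $\tilde\Phi$ at the rate
$$-Nu_t(y)+W_\gamma\la\mathbf t_\gamma,N\ra-W_\alpha\la\mathbf t_\alpha,N\ra>0,$$
which is again impossible. So both curves lie in $M\setminus\pp M$.

(c) \emph{The second variation.} Let $c$ be $\alpha$ followed by $\gamma$, parametrized by $g$-arc length, with unit tangent $\mathbf t$. The part $\alpha$ may be a single point. The equation
$$\nn_{\mathbf t}E=\la Y,E\ra\mathbf t-\la\mathbf t,E\ra Y$$
is skew-symmetric in $E$. So it has continuous, piecewise $C^1$ solutions $E_1,\dots,E_d$ which form an orthonormal frame along $c$. With $\perp$ denoting the component orthogonal to $\mathbf t$,
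\begin{equation}\label{frame}
\la\nn_{\mathbf t}E_i,\mathbf t\ra=\la Y^\perp,E_i\ra,\qquad\sum_i|(\nn_{\mathbf t}E_i)^\perp|^2=|Y^\perp|^2.
\end{equation}
For a field $E$ along $c$, consider the variation $c_\eta=\exp_c(\eta E)$, which is admissible for small $|\eta|$. At $\eta=0$, the first two $\eta$-derivatives of the speed $|\dot c_\eta|$ are
$$\la\nn_{\mathbf t}E,\mathbf t\ra\qquad\text{and}\qquad|(\nn_{\mathbf t}E)^\perp|^2-\la R(E,\mathbf t)\mathbf t,E\ra,$$
where $R$ is the curvature tensor. Those of $W(c_\eta)$ are $\la\nn W,E\ra$ and $\Hess_W(E,E)$.

Let $\mathscr L$ denote the sum of the second derivatives in $\eta$ for $E=E_1,\dots,E_d$, plus the first derivative for $E=Z$. By \eqref{frame}, on either part of $c$,
$$\mathscr L\int W=\int\Big\{\Delta W+2\la Y^\perp,\nn W\ra+\big(|Y^\perp|^2-\Ric(\mathbf t,\mathbf t)\big)W+ZW+\la\nn_{\mathbf t}Z,\mathbf t\ra W\Big\}=\int\A_{\mathbf t}W.$$
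On functions of one of the points $x,y,z$, $\mathscr L$ acts as $L$. At the maximum we have $\mathscr L\tilde\Phi\le0\le\pp_t\tilde\Phi$. Since $\pp_tu=Lu$, this gives
$$0\le(\pp_t-\mathscr L)\tilde\Phi=-\int_\gamma(\pp_tw-\A_{\mathbf t}w)+\lambda\int_c\A_{\mathbf t}v+\lambda L\beta(z)-C\delta.$$
The first term is non-positive. By \eqref{v} and $\varrho\le s_0$ along $c$, the second is at most $2\lambda k(s_0)s_0=2\delta$. The third is at most $(C-3)\delta$. So the right side is at most $-\delta$, and this contradiction proves the claim.

(d) \emph{Conclusion.} Given $\gamma$ from $y$ to $x$, fix a curve $\alpha$ from $o$ to $y$. For all large $n$, the claim and \eqref{v} give
$$u_T(x)-u_T(y)\le\int_\gamma w_T^n+\delta G\Big(1+2\int_\alpha\phi^{-1}+2\int_\gamma\phi^{-1}\Big)+C\delta T.$$
Letting $n\to\infty$ and then $\delta\to0$, we obtain \eqref{curve}. For $f=1$ and $w^n=0$, it shows that $P_t1$ is constant in space. Hence $\pp_tP_t1=LP_t1=0$, that is, $P_t1=1$.
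\end{proof}

\subsection{From (1) to the estimate (\ref{FK})}

The right side of \eqref{FK} may be infinite, so we need a lemma to pass to a pointwise inequality. Write $S_t=S_t^{\kappa,\sigma}$.

\begin{lem}\label{L2}
Let $f\in C^1(M)$ be bounded. Suppose that \eqref{FK} holds almost everywhere for each $t>0$ such that $S_t|\nn f|$ is locally integrable in $M\setminus\pp M$. Then \eqref{FK} holds everywhere for all $t>0$.
\end{lem}

\begin{proof}
Let $S_t|\nn f|(x)<\infty$ and $s\in(0,t)$. By the Markov property, $S_t|\nn f|(x)=S_s(S_{t-s}|\nn f|)(x)$. The measure $S_s(x,\cdot)$ is absolutely continuous. Its density is locally bounded away from zero, by (F1) applied with constant upper bounds for $\kappa,\sigma$ on $\overline D$. So $S_{t-s}|\nn f|$ is locally integrable, and the hypothesis yields
$$S_t|\nn f|(x)\ge S_s|\nn P_{t-s}f|(x).$$
Now let $s\to0$, and use Fatou's lemma and the joint continuity of $\nn P_\cdot f$.
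\end{proof}

\begin{proof}[Proof of non-explosion and \eqref{FK}]
Assume (1) and take $Y=0$. Then
$$\A_X\phi^{-1}=-\Ric_Z^{\phi,1}(X,X)\phi^{-1}\le-K\phi^{-1}.$$
By {\bf (H)}, Proposition \ref{P1} applies, so $X_t$ is non-explosive.

Fix $t>0$ and an exhaustion $D_n$. Let $w^n$ be the function in (F1) for $D=D_n$, $h=|\nn f|$, and smooth $\kappa_n\le\kappa$, $\sigma_n\le\sigma$. It is a supersolution on $D_n$. By (F2), we can choose $\kappa_n,\sigma_n$ so close to $\kappa,\sigma$ on $\overline{D_n}$ that $w_t^n\le S_t|\nn f|+1/n$ on $D_n$. Thus \eqref{curve} gives
$$P_tf(x)-P_tf(y)\le\int_\gamma S_t|\nn f|$$
for every Lipschitz curve $\gamma$ from $y$ to $x$.

Suppose $S_t|\nn f|$ is locally integrable. In a chart, apply Fubini's theorem and Lebesgue's differentiation theorem along the lines in a countable dense set of directions. This gives $|\nn P_tf|\le S_t|\nn f|$ almost everywhere, and Lemma \ref{L2} completes the proof.
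\end{proof}

\subsection{Equivalence of (2) and (3)}

The next identity is the computation of \cite{W14}, localized so that no boundedness is needed.

\begin{lem}\label{L3}
For any $\phi$ and any $K\in C(M)$, the right sides of $(2)$ and $(3)$ both equal $S_t^{\kappa,\sigma}|\nn f|(x)$ with $\kappa=K+\phi L\phi^{-1}$ and $\sigma=-N\log\phi$.
\end{lem}

\begin{proof}
For $t<\zeta$ let
$$R_t=\exp\Big[-\sqrt2\int_0^t\la U_s^{-1}\nn\log\phi(X_s),\dd B_s\ra-\int_0^t|\nn\log\phi|^2(X_s)\dd s\Big].$$
Since $\phi L\phi^{-1}=|\nn\log\phi|^2-L\log\phi$, It\^o's formula for $\log\phi(X_t)$ gives
$$\e^{-\int_0^t\kappa(X_s)\dd s-\int_0^t\sigma(X_s)\dd l_s}=\frac{\phi(X_t)}{\phi(x)}R_t\,\e^{-\int_0^tK(X_s)\dd s}.$$
This proves the assertion for (2). For relatively compact $D$, Girsanov's theorem shows that under $R_{t\wedge\tau_D}\PP^x$ the process stopped at $t\wedge\tau_D$ is the stopped $L^\phi$-diffusion. So the expectations in (2) and (3) agree when restricted to $\{t<\tau_D\}$. Let $D\uparrow M$ and use monotone convergence.
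\end{proof}

Hence (2) and (3) are equivalent. For these $\kappa,\sigma$, statement (1) says precisely that $\Ric_Z\ge\kappa$ and $\II\ge\sigma$. So (1) implies (2) and (3) by \eqref{FK}.

\subsection{From (3) to (1)}\label{converse}

This part does not use {\bf (H)}. Fix $x\in M$ and a unit vector $X\in T_xM$. Multiplying $\phi$ by a constant, we may assume $\phi(x)=1$. Write $\xi=\nn\log\phi(x)=\xi_1X+\xi^\perp$. Let $f$ be smooth with $\nn f(x)=X$ and $\Hess_f(x)=H$. Then $\nn\log(\phi|\nn f|)(x)=\xi+HX$, and the Bochner formula gives, at $x$,
\begin{equation}\label{Boch}
L\log(\phi|\nn f|)-\la X,\nn Lf\ra=\Ric_Z(X,X)+L\log\phi+\|H\|_{HS}^2-2|HX|^2.
\end{equation}
Besides $H=0$ we will use
\begin{equation}\label{H}
H_\eta=\eta X\otimes X-X\otimes\xi^\perp-\xi^\perp\otimes X,\qquad\eta\in\R,
\end{equation}
for which $\xi+H_\eta X=(\xi_1+\eta)X$ and $\|H_\eta\|_{HS}^2-2|H_\eta X|^2=-\eta^2$.

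For $\eta=-\xi_1$, the point $x$ is critical for $\phi|\nn f|$. Adding to $f$ a homogeneous cubic polynomial $Q$ in normal coordinates changes $\Hess_{\log|\nn f|}(x)$ by $\nn^3Q(X,\cdot,\cdot)$, which can be any symmetric form. (If $x\in\pp M$, first extend $M$ across the boundary.) So for each $\vv>0$ there is $f\in C_0^\infty(M)$ with
\begin{equation}\label{test}
\nn f(x)=X,\quad\Hess_f(x)=H_{-\xi_1},\quad\Hess_{\log(\phi|\nn f|)}(x)=-\vv g,\quad\phi|\nn f|\le1\ \text{near }x.
\end{equation}

\begin{lem}\label{L4}
Let $x\in\pp M$. Suppose that for every $f\in C_0^\infty(M)$ with $\phi|\nn f|\le1$ near $x$ there is a constant $c$ such that
\begin{equation}\label{star}
P_tf(y)-P_tf(x)\le\rho_\phi(x,y)+ct\qquad\text{for small $t$ and all $y$ near $x$.}
\end{equation}
Then $\II\ge-N\log\phi$ at $x$.
\end{lem}

\begin{proof}
Let $\tau$ be the exit time from a small neighbourhood of $x$ on which $\rho_\pp$ is smooth. Start the process at $y\in\pp M$ near $x$. For $t\le\tau$,
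$$\rho_\pp(X_t)=\sqrt2\,b_t+\int_0^tL\rho_\pp(X_s)\dd s+l_t,$$
where $b_t$ is a real Brownian motion. By Skorokhod's lemma, $|l_{t\wedge\tau}-\sqrt2\max_{s\le t\wedge\tau}(-b_s)|\le c't$. Together with (F2), this gives, uniformly in $y$,
$$\E l_{t\wedge\tau}=2\sqrt{t/\pi}+O(t),\qquad\E l_{t\wedge\tau}^2=O(t),\qquad\E\sup_{s\le t\wedge\tau}\rho(X_s,y)^2=O(t).$$
By It\^o's formula and the Cauchy-Schwarz inequality, each $f\in C_0^\infty(M)$ therefore satisfies
\begin{equation}\label{bdry}
P_tf(y)=f(y)+2\sqrt{t/\pi}\,Nf(y)+O(t)\qquad\text{uniformly for $y\in\pp M$ near $x$.}
\end{equation}

Suppose that $\theta:=-\II(X,X)-N\log\phi(x)>0$ for a unit vector $X\in T_x\pp M$. Take $f$ as in \eqref{test}, and a smooth unit speed curve $y_r$ in $\pp M$ with $y_0=x$ and $\dot y_0=X$. Then $Nf(x)=0$ and
$$\frac{\dd}{\dd r}\Big|_{r=0}Nf(y_r)=\Hess_f(X,N)-\II(X,X)=\theta.$$
The angle between $\nn f(y_r)$ and $\dot y_r$ is $O(r)$, and $(\phi|\nn f|)(y_r)=1+O(r^2)$. Hence
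$$f(y_r)-f(x)=\int_0^r\phi^{-1}(y_s)\dd s+O(r^3)\ge\rho_\phi(x,y_r)-O(r^3).$$
Taking $r=t^{1/3}$ in \eqref{bdry}, we arrive at
$$P_tf(y_r)-P_tf(x)\ge\rho_\phi(x,y_r)+\frac{2\theta}{\sqrt\pi}\,t^{5/6}-O(t).$$
This contradicts \eqref{star}.
\end{proof}

\begin{proof}[Proof of (3) implying (1)]
Let $f\in C_0^\infty(M)$, $h=\phi|\nn f|$ and $F_t(y)=\E^y\{h(X_t^\phi)\e^{-\int_0^tK(X_s^\phi)\dd s}\}$. By assumption $F$ is locally bounded for small $t$; this is automatic when $K$ is bounded below. Let $\tau$ be the exit time of $X^\phi$ from a small neighbourhood of $x$. The strong Markov property and (F2) give, uniformly for $y$ near $x$,
\begin{equation}\label{loc}
F_t(y)=\E^y\Big\{h(X^\phi_{t\wedge\tau})\e^{-\int_0^{t\wedge\tau}K(X_s^\phi)\dd s}\Big\}+O(t^2).
\end{equation}

If $x\in\pp M$ and $h\le1$ near $x$, then (3) and \eqref{loc} imply $\phi|\nn P_tf|\le1+ct$ near $x$. Integrating along almost minimal curves gives \eqref{star}. So $\II\ge-N\log\phi$ by Lemma \ref{L4}.

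If $x\notin\pp M$, take $\nn f(x)=X$ and $\Hess_f(x)=0$. By \eqref{loc} and It\^o's formula, $F_t(x)=1+t(L^\phi-K)h(x)+o(t)$. Comparing this with (F3) through (3), we obtain
$$\la X,\nn Lf(x)\ra\le L^\phi h(x)-K(x)=L\log h(x)-|\xi|^2-K(x).$$
By \eqref{Boch} this means $\Ric_Z^{\phi,1}(X,X)\ge K(x)$. The inequality extends to $\pp M$ by continuity.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L3} and Subsection \ref{converse}, it suffices to prove \eqref{FK}. By Lemma \ref{L2}, it suffices to prove it almost everywhere.

Let $\mu=\e^V\dd x$, $Z_0=Z-\nn V$ and $b=\|Z_0\|_\infty$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$, and let $\dd^*$ be the formal adjoint of $\dd$. Consider one-forms $\omega,\eta\in H^1_{loc}$ with $\omega(N)=\eta(N)=0$ and $\eta$ compactly supported, and put
$$\EE(\omega,\eta)=(\dd\omega,\dd\eta)+(\dd^*\omega,\dd^*\eta)-(\omega(Z_0),\dd^*\eta)-(\iota_{Z_0}\dd\omega,\eta).$$
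Clearly
\begin{equation}\label{lower}
\EE(\eta,\eta)\ge-\tfrac12b^2\|\eta\|^2.
\end{equation}
Identify forms with vectors, and let $\mu_\pp$ be the boundary measure induced by $\mu$. The integrated Weitzenb\"ock formula and Cartan's formula for the Lie derivative give
\begin{equation}\label{Weitz}
\EE(\omega,\eta)=\int_M\big\{\la\nn\omega,\nn\eta\ra-\la\nn_{Z_0}\omega,\eta\ra+\Ric_Z(\eta,\omega)\big\}\dd\mu+\int_{\pp M}\II(\omega,\eta)\dd\mu_\pp.
\end{equation}

(a) Let $D\supset{\rm supp}f$ be a relatively compact Lipschitz domain. Let $\mathscr H_D$ be the $H^1$-closure of the smooth one-forms $\eta$ with compact support in $D$ and $\eta(N)=0$. By \eqref{Weitz} and the trace inequality, $\EE$ is continuous on $\mathscr H_D$ and satisfies G\aa rding's inequality. So there is a unique weak solution $\omega\in L^2_{loc}([0,\infty);\mathscr H_D)$ of
\begin{equation}\label{weak}
(\pp_t\omega,\eta)+\EE(\omega,\eta)=0\quad(\eta\in\mathscr H_D),\qquad\omega_0=\dd f.
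\end{equation}
By \eqref{lower}, $\|\omega_t\|\le\e^{b^2t/2}\|\dd f\|$.

Put $v_\vv=(|\omega|^2+\vv^2)^{1/2}$, and test \eqref{weak} with $\eta=\psi\omega/v_\vv$, where $0\le\psi\in C_0^\infty(D)$. Since $|\nn v_\vv|\le|\nn\omega|$, we have $\la\nn\omega,\nn\eta\ra\ge\la\nn\psi,\nn v_\vv\ra$. Using \eqref{Weitz} and letting $\vv\to0$, we see that $|\omega|$ is a weak subsolution of
$$\pp_tw=(L-\kappa)w\ \text{ in }D,\qquad Nw=\sigma w\ \text{ on }D\cap\pp M,\qquad w=0\ \text{ on }\overline D\setminus D.$$
The weak maximum principle and the Feynman-Kac formula give
\begin{equation}\label{dom}
|\omega_t|\le S_t^{\kappa,\sigma}|\nn f|\quad\text{almost everywhere.}
\end{equation}

(b) Let $u_t=P_tf$. The solutions killed outside $D$ satisfy the energy inequality $\frac{\dd}{\dd t}\|u\|^2\le-\|\dd u\|^2+b^2\|u\|^2$. Letting $D\uparrow M$, we get $\int_0^T\|\dd u_t\|^2\dd t<\infty$ for all $T$. Moreover, $\dd u_t\to\dd f$ in $L^2_{loc}$ as $t\to0$. For compactly supported $\eta$ with $\eta(N)=0$,
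$$(\pp_t\dd u,\eta)=(Lu,\dd^*\eta)=-\EE(\dd u,\eta).$$
Let $e=\dd u-\omega$, and let $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\theta=\|\nn\chi\|_\infty$. The Leibniz rules for $\dd$ and $\dd^*$ give
$$\EE(e,\chi^2e)\ge\EE(\chi e,\chi e)-(\theta^2+2b\theta)\|e\|^2.$$
Together with \eqref{lower} and Gronwall's lemma, this yields
$$\|\chi e_t\|^2\le2(\theta^2+2b\theta)\,\e^{b^2t}\int_0^t\|e_s\|^2\dd s.$$
The last integral is bounded independently of $D$. Since $M$ is complete, as $D\uparrow M$ we can take $\chi=1$ on any given compact set and $\theta\to0$. Thus $\omega_t\to\dd u_t$ in $L^2_{loc}$, and \eqref{dom} finishes the proof.
\end{proof}

Both parts of Theorem \ref{T3} come from one construction. We slit the plane along a ray, let the drift be a translation along that ray, and send the tip of the slit to infinity by a conformal change.

Let $\psi:\R\to[1,\infty)$ be smooth and non-decreasing, with
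\begin{equation}\label{psi}
\psi=1\ \text{on }(-\infty,0],\qquad\psi'\le c_0\psi,\qquad\int_0^\infty\frac{\dd s}{\psi(s)}<\infty.
\end{equation}
Then $r(s)=\int_s^\infty\dd t/\psi(t)$ is a decreasing diffeomorphism from $\R$ onto $(0,\infty)$. Define $a$ by $a(r(s))=1/\psi(s)$. Then $a'(r)=\psi'(s)/\psi(s)\in[0,c_0]$ and $a(r)\le\min\{1,c_0r\}$.

On $M=\{(r,\theta):r>0,\ 0\le\theta\le2\pi\}$ put $x_1=r\cos\theta$, $x_2=r\sin\theta$ and $g_0=\dd x_1^2+\dd x_2^2$. Define
$$g=a^{-2}g_0=\dd s^2+(\psi r)^2\dd\theta^2,\qquad Z=\frac{\pp}{\pp x_1},\qquad\phi=\frac1a=\psi(s).$$
The metric $g$ is complete, $\II=0=N\phi$, $Z$ is tangent to $\pp M$, and $|\nn\log\phi|\le c_0$. Choose $o$ with $s(o)=0$, so that $\rho_o\ge|s|$. With the subscript $0$ referring to $g_0$, we have $L=a^2\Delta_0+Z$.

\begin{lem}\label{L5}
For this surface the following hold.
\begin{enumerate}
\item[$(1)$] $\Ric_Z=-(L\log\phi)g$, and $L\log\phi\le\psi'(s)+\psi''(s)/\psi(s)$.
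\item[$(2)$] $X_t$ is non-explosive.
\item[$(3)$] There is $f\in C_0^\infty(M)$ such that $\phi|\nn P_tf|$ is unbounded for every $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Gauss curvature of $g=\phi^2g_0$ is $-\Delta\log\phi$. Since $Z$ is a Killing field for $g_0$, we have $\la\nn_XZ,X\ra=(Z\log\phi)|X|^2$. This gives the formula for $\Ric_Z$. Next, $Z\log\phi=-\psi'\cos\theta\le\psi'$. Since $aa''=-(\psi'/\psi)'$,
$$\Delta\log\phi=-aa''+(a')^2-\frac{aa'}r\le\Big(\frac{\psi'}\psi\Big)'+\Big(\frac{\psi'}\psi\Big)^2=\frac{\psi''}\psi.$$

(2) For $\lambda>0$, the function $h(x)=\E^x\e^{-\lambda\zeta}$ (with the unrestricted expectation) takes values in $[0,1]$ and solves $Lh=\lambda h$, $Nh=0$. Let $\eta$ be a non-negative Lipschitz function of $r$ with compact support in $(0,\infty)$. We integrate by parts with respect to $\dd x_1\dd x_2$, taking gradients and norms for $g_0$. There is no boundary term, because $Nh=0$ and $Z$ is tangent to $\pp M$. We obtain
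$$\lambda\int\eta^2h^2=-\int\la\nn_0(a^2\eta^2h),\nn_0h\ra_0-\int h^2\eta Z\eta\le\int h^2\big(|(a\eta)'|^2+\eta|\eta'|\big).$$
Take $\eta=(\e^{-r}-\vv)^+\min\{1,(r/\vv-1)^+\}$. Since $a\le\min\{1,c_0r\}$ and $0\le a'\le c_0$,
$$|(a\eta)'|^2+\eta|\eta'|\le c\big(\e^{-2r}+\vv^{-1}1_{\{\vv<r<2\vv\}}\big),$$
where $c$ depends only on $c_0$. The annulus has area $3\pi\vv^2$. Letting $\vv\to0$, we get $\lambda\int\e^{-2r}h^2\le c\int\e^{-2r}h^2$. For $\lambda>c$ this forces $h=0$, so $\zeta=\infty$ almost surely.

(3) The reflection $\theta\mapsto2\pi-\theta$ preserves $g$ and $Z$. Let $0\ne f\in C_0^\infty(M)$ be odd under this reflection and non-negative on $\{\theta<\pi\}$. Then $P_tf$ is odd. Let $\tau$ be the hitting time of $\{\theta=\pi\}$. On $\{\theta<\pi\}$ we have
$$P_tf(x)=\E^x\{f(X_t)1_{\{t<\tau\}}\}>0,\qquad t>0.$$

Start the process at the point $(r,\theta)=(\vv,0)$, where $\vv\le1$. Since $Nx_1=Nr=0$,
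$$x_1(X_t)=\vv+t+\sqrt2\int_0^ta(X_s)\dd b_s$$
for a real Brownian motion $b$. Also $Lr^2=4a^2+2x_1\le4c_0^2r^2+2x_1$, so Gronwall's lemma gives
\begin{equation}\label{mom}
\E\,r(X_t)^2\le\e^{4c_0^2t}(\vv+t)^2.
\end{equation}
The martingale $m_t=\sqrt2\int_0^t(\vv+s)^{-1}a(X_s)\dd b_s$ therefore satisfies $\E m_t^2\le2c_0^2t\,\e^{4c_0^2t}$. Integration by parts gives
$$|x_1(X_t)-(\vv+t)|=\Big|(\vv+t)m_t-\int_0^tm_s\dd s\Big|\le2(\vv+t)\sup_{s\le t}|m_s|.$$

Fix $t>0$. By Doob's inequality and \eqref{mom}, there are $t_0\in(0,t)$ and $R>0$, independent of $\vv$, such that with probability at least $1/2$,
$$\sup_{s\le t_0}|m_s|\le\tfrac14\qquad\text{and}\qquad r(X_{t_0})\le R.$$
On this event $x_1(X_s)\ge(\vv+s)/2$ for all $s\le t_0$. Hence $\tau>t_0$, and $X_{t_0}$ lies in the compact set $F=\{\theta\le\pi/2,\ t_0/2\le r\le R\}$. By the Markov property,
$$P_tf(\vv,0)-P_tf(\vv,2\pi)=2P_tf(\vv,0)\ge\min_FP_{t-t_0}f>0.$$
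The right side does not depend on $\vv$, whereas $\rho_\phi((\vv,0),(\vv,2\pi))\le2\pi\vv$ because $\phi^{-2}g=g_0$. So $\phi|\nn P_tf|$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{L5}(1), $\Ric_Z^{\phi,1}=-|\nn\log\phi|^2g\ge-c_0^2$. It remains to choose $\psi$. Let $\omega_0$ be a smooth probability density supported in $[0,1]$.

(a) Put $m(s)=1$ for $s\le0$ and $m(s)=1/\Psi(s)$ for $s>0$. Let $\omega$ be the convolution of $\omega_0$ with $\e^{-s}1_{\{s>0\}}$, so that $\omega'\ge-\omega$. Define $\psi$ by $1/\psi=m*\omega$. Since $m$ is non-increasing and $\omega$ is supported in $[0,\infty)$, the function $\psi$ is non-decreasing, equals $1$ on $(-\infty,0]$, and satisfies $\psi\le\Psi$ on $[0,\infty)$. Moreover, $(1/\psi)'\ge-1/\psi$ and
$$\int_0^\infty\frac{\dd s}{\psi(s)}\le\int_0^\infty m(s)\dd s+\int_0^\infty s\,\omega(s)\dd s<\infty.$$
So \eqref{psi} holds with $c_0=1$, and $1\le\phi\le\Psi(\rho_o)$. Lemma \ref{L5} proves (a). Since Theorem \ref{T1}(3) would give $\phi|\nn P_tf|\le\e^t\sup\phi|\nn f|$, that estimate fails.

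(b) Put $k_1(s)=\min\{k(s),1+s\}$ for $s\ge0$ and $k_1(s)=0$ for $s<0$. Let $\psi(s)=1+\int_{-\infty}^sk_1*\omega_0$. For $s\ge0$ we have
$$\psi'(s)\le k_1(s),\qquad|\psi''(s)|\le c(1+s),\qquad\psi(s)\ge\frac{1+s}2.$$
For $s\ge4$ we have $\psi(s)\ge\frac s2k_1(s/4)$. Since $\int_1^\infty\dd s/(sk_1(s))<\infty$, \eqref{psi} holds.

Let $K=-L\log\phi$. By Lemma \ref{L5}(1), $\Ric_Z=Kg$ and $K\ge-\Lambda^2k(\rho_o)$ for some constant $\Lambda\ge1$. Lemma \ref{L3}, applied with the curvature function $-|\nn\log\phi|^2$, gives
$$\phi\,S_t^{K,0}|\nn f|\le\e^{c_0^2t}\sup\phi|\nn f|.$$
So $|\nn P_tf|\le S_t^{K,0}|\nn f|$ fails by Lemma \ref{L5}(3). Finally, replace $(g,Z)$ by $(\Lambda^2g,\Lambda^{-2}Z)$. This rescales time, divides $K$ by $\Lambda^2$ and increases $\rho_o$, so it yields $K\ge-k(\rho_o)$.
\end{proof}

\section{Proofs of Theorem \ref{T4} and Corollary \ref{C5}}

We first note that Theorem \ref{T4}(2) extends to bounded $\rho_\phi$-Lipschitz functions $f$. Indeed, mollification gives smooth, uniformly bounded $f_n\to f$ with $\nn f_n\to\nn f$ almost everywhere and with $\rho_\phi$-Lipschitz constants tending to that of $f$. The law of $X_t$ is absolutely continuous and $\nn P_tf_n\to\nn P_tf$, so we can pass to the limit.

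\begin{proof}[Proof of (1) implying (2)]
Take $Y=\nn\log\phi$ in Proposition \ref{P1}. For a unit vector $X$ and any vector $E$, write $E_1=\la E,X\ra$. Let $w=\phi^{-1}\e^\ell$ and $E=\nn\ell$, so that $\nn\log w=E-Y$. Then
\begin{align*}
\frac{\A_Xw}w&=L\ell-L\log\phi+(E_1-Y_1)^2+|E^\perp|^2-\Ric_Z(X,X)\\
&\le L\ell-K+(E_1-Y_1)^2-pY_1^2+|E^\perp|^2.
\end{align*}
For $\ell=0$ this gives $\A_X\phi^{-1}\le-K\phi^{-1}$, so Proposition \ref{P1} applies with a constant $k$. If $p=1$, then $w_t=\e^{-Kt}\phi^{-1}\sup\phi|\nn f|$ is a supersolution on $M$, and (2) follows from \eqref{curve}.

If $p>1$, then $(E_1-Y_1)^2\le qE_1^2+pY_1^2$. Hence
$$\frac{\A_Xw}w\le L\ell+q|\nn\ell|^2-K.$$
For $\vv>0$, the function $\ell_t=\frac1q\log\{P_t(\phi|\nn f|)^q+\vv\}-Kt$ satisfies $\pp_t\ell=L\ell+q|\nn\ell|^2-K$ and $N\ell=0$. So $w$ is a supersolution on $M$ with $w_0\ge|\nn f|$. Since $w_t$ is continuous, \eqref{curve} gives $|\nn P_tf|\le w_t$. Let $\vv\to0$.
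\end{proof}

\begin{proof}[Proof of (2) implying (1)]
We use the notation and the normalization $\phi(x)=1$ of Subsection \ref{converse}.

Let $p>1$, $f\in C_0^\infty(M)$ and $h=(\phi|\nn f|)^q$. If $x\in\pp M$ and $h\le1$ near $x$, then $P_th\le1+O(t^2)$ near $x$ by (F2). So (2) implies \eqref{star}, and Lemma \ref{L4} gives the boundary condition.

If $x\notin\pp M$, take $\nn f(x)=X$ and $\Hess_f(x)=H_\eta$ from \eqref{H}. By (F3) and $P_th(x)=1+tLh(x)+o(t)$, (2) implies
$$\la X,\nn Lf(x)\ra\le-K+L\log(\phi|\nn f|)(x)+q(\xi_1+\eta)^2.$$
By \eqref{Boch}, this says that
$$\Ric_Z(X,X)+L\log\phi(x)-\eta^2+q(\xi_1+\eta)^2\ge K.$$
For $\eta=-p\xi_1$, the last two terms on the left sum to $-p\xi_1^2$. Hence $\RR_Z^{\phi,p}(X,X)\ge K$.

Now let $p=1$, and let $f\in C_0^\infty(M)$ satisfy $\phi|\nn f|\le1$ near $x$. On a smaller neighbourhood $f$ is $1$-Lipschitz for $\rho_\phi$, so it agrees near $x$ with a bounded $1$-Lipschitz function $\tilde f$ on $M$. By (2), $\phi|\nn P_t\tilde f|\le\e^{-Kt}$. By (F2), $P_tf-P_t\tilde f=O(t^2)$ near $x$. For $x\in\pp M$ this gives \eqref{star}, and so the boundary condition.

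For $x\notin\pp M$, take $f$ as in \eqref{test}. Applying (F3) to $\tilde f$ gives $\la X,\nn Lf(x)\ra\le-K$. Since $L\log(\phi|\nn f|)(x)=-d\vv$, \eqref{Boch} yields $\RR_Z^{\phi,1}(X,X)\ge K-d\vv$. Let $\vv\to0$.

In both cases the curvature bound extends to $\pp M$ by continuity.
\end{proof}

\begin{proof}[Proof of the equivalence of (2) and (3)]
Statement (2) with $f=1$ gives $\nn P_t1=0$, hence non-explosion as in Proposition \ref{P1}.

We now use Kuwada's duality \cite{Ku10,Ku13}, which for $p=1$ is the Kantorovich-Rubinstein theorem. Let $P$ be a strong Feller Markov kernel on a Polish geodesic space, and let $c>0$. Then $W_p(\mu P,\nu P)\le cW_p(\mu,\nu)$ holds for all $\mu,\nu$ if and only if ${\rm lip}(Pf)\le c\{P({\rm lip}f)^q\}^{1/q}$ holds for all bounded Lipschitz $f$. Here ${\rm lip}$ is the local Lipschitz constant, and for $q=\infty$ the right side is $c\sup{\rm lip}f$.

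The space $(M,\rho_\phi)$ is Polish and geodesic, $P_t$ is strong Feller, and ${\rm lip}f=\phi|\nn f|$ wherever $f$ is differentiable. So the equivalence follows from the observation at the start of this section.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
Since $\phi$ is bounded, $\phi^{-2}g$ is complete. By Theorem \ref{T4} with $p=2$ and $\phi\ge1$, the process is non-explosive and
$$|\nn P_tf|^2\le c_tP_t|\nn f|^2,\qquad c_t=\|\phi\|_\infty^2\e^{-2Kt},\quad f\in C_b^1(M).$$
It is shown in \cite[Section 3]{W14} that, for a non-explosive reflecting diffusion on a complete manifold, such an estimate with any positive continuous $c_t$ implies
$$2|\nn P_tf|^2\int_0^t\frac{\dd s}{c_s}\le P_tf^2-(P_tf)^2\le2P_t|\nn f|^2\int_0^tc_s\dd s$$
and, for measurable $f\ge1$,
$$P_t\log f(y)\le\log P_tf(x)+\frac{\rho(x,y)^2}{4\int_0^tc_s^{-1}\dd s}.$$
Evaluating the integrals gives the stated constants.
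\end{proof}

\end{document}
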